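\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{Cluster structures and derived invariants for algebras of global dimension 2}
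\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amiot, Labardini-Fragoso and Plamondon classified the cut algebras of a punctured surface up to derived equivalence. We study the same problem for all $\tau_2$-finite algebras of global dimension at most 2 over an algebraically closed field.

We prove that the potential of such an algebra is always non-degenerate. In fact, no cluster-tilting object of its cluster category has loops or 2-cycles. We then attach to every cluster type a lattice, a group acting on it, and a multivariable Alexander polynomial. The orbit of a linear form on the lattice is a complete derived invariant, and the Alexander polynomial confines this form to a polyhedron. It follows that every cluster type contains only finitely many Coxeter polynomials. If the Newton polytope has full dimension, the type contains at most $(n-1)^r$ derived equivalence classes, where $n$ is the number of simple modules and $r$ is the largest rank of a reduced grading.
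\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the derived equivalence classes of algebras of global dimension 2 that share a cluster category.

Let $\Lambda$ be an algebra of global dimension at most 2. Adding a reversed arrow for each minimal relation gives a quiver with potential (QP) $(Q_\Lambda,S_\Lambda)$, whose Jacobian algebra is the tensor algebra of $\Ext^2_\Lambda(D\Lambda,\Lambda)$ over $\Lambda$ \cite{K2}. If this algebra is finite-dimensional, $\Lambda$ is called \emph{$\tau_2$-finite}. Its cluster category $\CC_2(\Lambda)$ is then Hom-finite and 2-Calabi--Yau \cite{Am}.

Amiot and Oppermann \cite{AO1} proposed to classify these algebras up to derived equivalence one cluster category at a time, by means of graded mutation. They did so for trees and for type $\widetilde A$ in \cite{AO2}. Surfaces were treated in \cite{AG} and, with punctures, in \cite{ALP}. There, a cut defines an integer-valued function on closed curves, and this function is a complete derived invariant up to homeomorphisms.

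The proofs for surfaces rely on the non-degeneracy of the potential, which was established by computing with flips \cite{La}. For general algebras, the absence of loops and 2-cycles is a hypothesis in the mutation theorems of \cite{AO1}. Our first result says that it always holds. Recall that a \emph{cut} is a grading of the arrows by $0$ and $1$ that makes the potential homogeneous of degree $1$. The \emph{cut algebra} is the degree zero part of the Jacobian algebra.

\begin{theorem}[Corollaries \ref{cor:QP} and \ref{cor:gldim2}]\label{thm:A}
A reduced Jacobi-finite QP is non-degenerate as soon as it has a cut whose cut algebra has finite global dimension.

For every $\tau_2$-finite algebra $\Lambda$ of global dimension at most 2, the QP $(Q_\Lambda,S_\Lambda)$ is non-degenerate, and the quiver of every cluster-tilting object of $\CC_2(\Lambda)$ has neither loops nor 2-cycles.
\end{theorem}

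The last assertion includes cluster-tilting objects that are not known to be reachable by mutation. By \cite{BIRS}, it implies that $\CC_2(\Lambda)$ always has a cluster structure. The idea of detecting short cycles in graded Hochschild homology is due to de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}, who applied it to a class of infinite-dimensional graded Jacobian algebras. We combine it with Lenzing's theorem on traces \cite{Le}.

We say that two algebras have the same \emph{cluster type} if their cluster categories are equivalent as dg categories. This holds if their QPs are mutation equivalent \cite{KY}. The next result extends the main theorem of \cite{ALP} to all cluster types.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
Fix a cluster type, and let $n$ be the number of simple modules of its algebras. There exist a lattice $M$, an element $t\in M$, a group $W\subseteq \mathrm{GL}(M)$ and a Laurent polynomial $\Delta\in\ZZ[M]$ with the following properties. Each algebra $\Lambda$ of this type has a \emph{class} $\lambda\colon M\to\ZZ$ with $\lambda(t)=1$, defined up to $W$, and:
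\begin{enumerate}
\item two algebras are derived equivalent if and only if their classes are in the same $W$-orbit;
\item the image of $\Delta$ in $\ZZ[x^{\pm1}]$ under $\lambda$ is the Coxeter polynomial of $\Lambda$ evaluated at $-x$;
\item every exponent $m$ of $\Delta$ other than $0$ and $nt$ satisfies $0<\lambda(m)<n$.
\end{enumerate}
\end{theorem}

Here $\lambda$ takes the place of the function on closed curves, and $W$ that of the mapping class group. The data $M$ and $\Delta$ can be computed from a single algebra $\Lambda$. Call a grading of $\Lambda$ by a lattice $H$ \emph{reduced} if the weights of the closed walks in its quiver generate $H$. Choose such a grading of maximal rank $r$, and let $C$ be its graded Cartan matrix. Then $M=H\oplus\ZZ t$ and
\begin{equation}\label{eq:Delta}
\Delta=\det(C^*-x^tC),
\end{equation}
where $C^*$ is the transpose of $C$ with all variables inverted.

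\begin{theorem}[Theorem \ref{thm:finite}]\label{thm:C}
Let $n\geq2$. At most $(n-1)^r$ Coxeter polynomials occur in the cluster type of $\Lambda$. If the exponents of $\Delta$ span $M\otimes\mathbb Q$, then this cluster type contains at most $(n-1)^r$ derived equivalence classes.
\end{theorem}

We verify the spanning condition for every tensor product $kQ\otimes kD$ with $Q$ acyclic and $D$ Dynkin (Corollary \ref{cor:tensor}).

The closest earlier work on Theorem \ref{thm:B} is that of Pan \cite{Pa}. He proves over $\mathbb C$ that two algebras with triangle equivalent cluster categories are graded derived equivalent. His method is to grade two-term silting objects and to construct commuting torus actions on a minimal model, and Lemma \ref{lem:lift} and Proposition \ref{prop:refine} follow it. The use of maximal tori to transfer gradings goes back to Rouquier \cite{Ro}. In one variable, the Euler matrix of a graded QP was studied as a mutation invariant by Casals \cite{Ca}; compare \cite{FN}. Property (3) is modelled on McMullen's Alexander norm of a 3-manifold \cite{Mc}, with cuts in the role of fibrations over the circle.

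Two questions remain open. We do not know whether the number of derived equivalence classes is finite without the spanning condition. Nor do we know whether derived equivalent algebras are always linked by graded mutations. Our proofs do not use connectedness of the mutation graph.

In Section \ref{sec:gradings} we set up gradings on Calabi--Yau dg algebras. Section \ref{sec:cycles} contains the proof of Theorem \ref{thm:A}. Section \ref{sec:universal} constructs the universal grading, which gives the derived invariant of Section \ref{sec:derived}. In Section \ref{sec:count} we count derived equivalence classes.

\section{Gradings on Calabi--Yau dg algebras}\label{sec:gradings}

In this section we show how gradings pass along Morita equivalences, and we extract two invariants from them.

The field $k$ is algebraically closed, of any characteristic. Finite-dimensional algebras are basic and connected, modules are right modules, and paths are composed from left to right. A \emph{lattice} is a free abelian group of finite rank.

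\subsection{Admissible dg algebras}

For a dg algebra $\Gamma$, let $\Dfd(\Gamma)$ be the derived category of dg modules with finite-dimensional total cohomology.

\begin{definition}
The dg algebra $\Gamma$ is \emph{admissible} if:
\begin{enumerate}
\item $H^p\Gamma$ is finite-dimensional for all $p$ and zero for $p>0$, and $J=H^0\Gamma$ is basic and connected;
\item $\Dfd(\Gamma)\subseteq\per\Gamma$;
\item $D\Hom(Y,X)\cong\Hom(X,Y[3])$, functorially in $Y\in\Dfd(\Gamma)$ and $X\in\per\Gamma$.
\end{enumerate}
\end{definition}

The completed Ginzburg algebra of a connected, reduced, Jacobi-finite QP is admissible \cite{KY}. So is the Calabi--Yau completion of a $\tau_2$-finite algebra of global dimension at most 2 \cite{Am,K2}. If $\Gamma$ is admissible and $X\in\per\Gamma$ is a basic silting object, then $\REnd(X)$ is admissible.

Let $\pi\colon\per\Gamma\to\CC(\Gamma)=\per\Gamma/\Dfd(\Gamma)$ be the projection onto the cluster category. We use the following facts from \cite[Section 2]{Am} and \cite[Section 5]{IY}.
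\begin{itemize}
\item[(C1)] If $X$ is silting, then $\pi X$ is cluster-tilting, and the map $\Hom(X,X[p])\to\Hom(\pi X,\pi X[p])$ is bijective for $p\leq0$.
\item[(C2)] Every cluster-tilting object is the image of a \emph{two-term} silting object, that is, a silting object which is the cone of a morphism in $\operatorname{add}\Gamma$.
\end{itemize}
Consequently, two admissible algebras have equivalent dg cluster categories exactly when they are derived Morita equivalent.

\subsection{Graded equivalence}

Let $L$ be a torsion-free abelian group. An \emph{$L$-grading} on $\Gamma$ is a decomposition into subcomplexes $\Gamma=\bigoplus_{l\in L}\Gamma_l$ with $\Gamma_l\Gamma_{l'}\subseteq\Gamma_{l+l'}$. We call $l$ the \emph{weight}. A homomorphism $\varphi\colon L\to L'$ gives an $L'$-graded algebra $\varphi_*\Gamma$.

For a graded module $X$, let $X\sh l$ be $X$ with all weights raised by $l$. If $X$ and $Y$ are graded and $X$ is perfect, then
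\[
\Hom(X,Y)=\bigoplus_{l\in L}\Hom(X,Y)_l,
\]
where $\Hom(X,Y)_l$ is the space of graded morphisms $X\to Y\sh l$. We take $\REnd(X)$ with its natural $L$-grading.

We write $\Gamma\simeq\Gamma'$ for a zigzag of weight-preserving quasi-isomorphisms. We write $\Gamma\sim\Gamma'$, and say that the two are \emph{equivalent}, if $\Gamma'\simeq\REnd(X)$ for a graded module $X$ generating $\per\Gamma$. This is graded Morita equivalence. Both relations are preserved by $\varphi_*$.

Suppose that $\Gamma$ is admissible and graded. The radical of $J$ is homogeneous, and $J$ has a complete set of primitive orthogonal idempotents of weight $0$ \cite{GG}. These give graded summands $P_1,\dots,P_n$ of $\Gamma$, and simple modules $S_1,\dots,S_n$ of weight $0$.

\begin{lemma}\label{lem:lift}
Let $\Gamma$ be admissible and graded by a lattice $L$.
\begin{enumerate}
\item Every two-term silting object of $\per\Gamma$ admits an $L$-grading.
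\item Let $\varphi\colon L\to L'$ be a surjection of lattices, and let $\Gamma'\sim\varphi_*\Gamma$ be admissible. Then there is an $L$-graded $\Gamma_1\sim\Gamma$ with $\varphi_*\Gamma_1\simeq\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the object as the cone $X$ of $f\colon P\to P'$. We regard $P$ and $P'$ as projective $J$-modules and grade them arbitrarily. Since $\Hom(X,X[1])=0$, we have
\[
f\End(P)+\End(P')f=\Hom(P,P').
\]
So the orbit of $f$ under $A=\Aut(P)\times\Aut(P')$ is open and dense.

The torus $\mathbb T$ with character group $L$ acts on $P$ and $P'$ and normalizes $A$. It therefore preserves the dense orbit. Hence the stabilizer of $f$ in $A\rtimes\mathbb T$ maps onto $\mathbb T$, and so does a maximal torus of this stabilizer. The latter torus grades the $J$-modules $P$ and $P'$ by a lattice containing $L$, in such a way that $f$ has weight $0$. Decompose $P$ and $P'$ according to the cosets of $L$, and translate each coset into $L$. Then $f$ is a morphism of $L$-graded projectives, and its cone is graded.

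(2) Write $\Gamma'\simeq\REnd(Y)$, where $Y$ is an $L'$-graded silting object over $\varphi_*\Gamma$. By (C1), (C2) and (1), there is an $L$-graded two-term silting object $X$ with $\pi X\cong\pi Y$ as ungraded objects. Both objects are sums of graded objects $X_i$, $Y_i$ that stay indecomposable when the grading is forgotten. Number them so that $\pi X_i\cong\pi Y_i$.

The graded simples generate $\Dfd(\Gamma)$. So the morphism complexes of the dg quotient between graded objects are $L'$-graded. Since $\End(\pi X_i)$ is local, some homogeneous component of an isomorphism $\pi X_i\to\pi Y_i$ is invertible. Since $\varphi$ is surjective, we can shift $X_i$ so that this component has weight $0$. By (C1) we now have
\[
\varphi_*\REnd(X)\simeq\tau_{\leq0}\REnd_{\CC}(\pi X)\simeq\tau_{\leq0}\REnd_{\CC}(\pi Y)\simeq\REnd(Y).
\]
Take $\Gamma_1=\REnd(X)$.
\end{proof}

\subsection{The Calabi--Yau weight and reduced gradings}

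\begin{lemma}\label{lem:t}
Let $\Gamma$ be admissible and $L$-graded. There is a unique $t\in L$ such that
\begin{equation}\label{eq:dual}
\dim\Ext^p(S_i,S_j)_l=\dim\Ext^{3-p}(S_j,S_i)_{t-l}
\end{equation}
for all $i,j,p,l$. Equivalent admissible algebras have the same $t$.
\end{lemma}

\begin{proof}
Let $X\in\Dfd(\Gamma)$ be graded with $\End(X)=k$. Then $\Ext^3(X,X)$ is one-dimensional, say of weight $t(X)$. If $Y$ is a second such object, composition gives a perfect homogeneous pairing
\[
\Ext^p(X,Y)\times\Ext^{3-p}(Y,X)\to\Ext^3(X,X).
\]
The same holds with $X$ and $Y$ exchanged. So the finite set of weights of $\Ext^p(X,Y)$ is stable under translation by $t(X)-t(Y)$. Therefore $t(X)=t(Y)$ whenever $\Ext^*(X,Y)\neq0$.

Since $J$ is connected, all $t(S_i)$ have the same value $t$, and \eqref{eq:dual} follows. Every $X$ as above has $\Ext^*(X,S_i)\neq0$ for some $i$, so $t(X)=t$. This applies in particular to the simples of an equivalent algebra.
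\end{proof}

Consider the graph with vertices $S_i\sh l$, in which two vertices are joined if there is a non-zero graded morphism between them in some cohomological degree. We call $\Gamma$ \emph{reduced} if this graph is connected. This means that the graded version of $\Dfd(\Gamma)$ is indecomposable, so the property is invariant under equivalence.

\begin{lemma}\label{lem:reduced}
Let $\Gamma$ be admissible and $L$-graded.
\begin{enumerate}
\item The weights of $H^*\Gamma$ lie in the subgroup generated by the finitely many weights of the spaces $\Ext^*(S_i,S_j)$.
\item There are a subgroup $\iota\colon L_0\hookrightarrow L$ and a reduced $L_0$-graded algebra $\Gamma_0$ with $\iota_*\Gamma_0\sim\Gamma$.
\item If $\varphi_*\Gamma$ is reduced, then $\varphi$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call this subgroup $L_1$. It contains the weights of the arrows of $J$, hence all weights of $J$. Let $\mathcal U$ be the triangulated category of graded perfect modules $X$ such that all weights of all $\Ext^*(X,S_i)$ lie in $L_1$. It contains $\Gamma$, and it contains $S_i\sh l$ for $l\in L_1$.

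Suppose that $H^p\Gamma$ has weights in $L_1$ for all $p>-q$. Then $\tau_{>-q}\Gamma$ lies in $\mathcal U$, and hence so does $\tau_{\leq-q}\Gamma$. Thus the top of the $J$-module $H^{-q}\Gamma$ has weights in $L_1$, and so does $H^{-q}\Gamma$. The claim follows by induction.

(2) Choose a component of the graph, and let $L_0$ be its stabilizer in $L$. As $J$ is connected, the component contains a vertex $S_i\sh{l_i}$ for every $i$. Replace $\Gamma$ by $\REnd(\bigoplus P_i\sh{l_i})$. Now all the spaces $\Ext^*(S_i,S_j)$ have weights in $L_0$. By (1), the subalgebra $\bigoplus_{l\in L_0}\Gamma_l$ is quasi-isomorphic to $\Gamma$. It is reduced by construction.

(3) In the graph of $\varphi_*\Gamma$, the coset of $l$ modulo $\varphi(L)$ is constant on components.
\end{proof}

\subsection{The Alexander polynomial}

Let $L$ be a lattice, and write $x^l$ for the element of $\ZZ[L]$ given by $l\in L$. For a matrix $F$ over $\ZZ[L]$, let $F^*$ be its transpose with each $x^l$ replaced by $x^{-l}$. For graded objects $X\in\per\Gamma$ and $Y\in\Dfd(\Gamma)$, put
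\[
\chi(X,Y)=\sum_{p,l}(-1)^p\dim\Ext^p(X,Y)_l\;x^l.
\]

\begin{definition}
The \emph{Euler matrix} of $\Gamma$ is $E=(\chi(S_i,S_j))_{i,j}$. Its \emph{Alexander polynomial} is $\Delta(\Gamma)=\det E$.
\end{definition}

\begin{lemma}\label{lem:Delta}
Equivalent admissible algebras have the same Alexander polynomial.
\end{lemma}

\begin{proof}
The $[S_i]$ form a $\ZZ[L]$-basis of the Grothendieck group of the graded version of $\Dfd(\Gamma)$. The simples of an equivalent algebra form a second basis, related to the first by an invertible matrix $F$. Since $\chi(X\sh a,Y\sh b)=x^{a-b}\chi(X,Y)$, the second Euler matrix is $FEF^*$. The unit $\det F$ has the form $\pm x^l$, so $\det F\det F^*=1$.
\end{proof}

\section{Cuts, loops and 2-cycles}\label{sec:cycles}

In this section we prove Theorem \ref{thm:A}. A trace argument shows that short cycles have positive weight. Calabi--Yau duality then leaves no relation that could make them nilpotent.

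We use Lenzing's theorem \cite{Le} in the following form. If $\Lambda$ has finite global dimension, then $\rad\Lambda$ lies in the span $[\Lambda,\Lambda]$ of the commutators.

\begin{theorem}\label{thm:cycles}
Let $\Gamma$ be admissible and $\ZZ$-graded, with $t=1$. Assume that $J=H^0\Gamma$ has no negative weights and that $J_0$ has finite global dimension. Then the quiver of every basic cluster-tilting object of $\CC(\Gamma)$ has neither loops nor 2-cycles.
\end{theorem}

\begin{proof}
By (C2) and Lemma \ref{lem:lift}, the object is $\pi X$ for a graded two-term silting object $X$. Put $\Gamma'=\REnd(X)$ and $J'=H^0\Gamma'=\End(\pi X)$. Both $J$ and $J'$ have $n$ simple modules. Write $J'=kQ/I$, with homogeneous arrows and a homogeneous admissible ideal $I$. Let $w(a)$ be the weight of a path $a$, and let $R$ be the arrow ideal.

\medskip\noindent\emph{Step 1: every homogeneous element of $\rad J'$ of weight at most $0$ lies in $[J',J']$.}

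The inclusions of $\Gamma$ and $\Gamma'$ into $\REnd(\Gamma\oplus X)$ preserve weights. They induce isomorphisms in Hochschild homology \cite{K1}. Neither $\Gamma$ nor $\Gamma'$ has cohomology in positive degrees, so in degree $0$ we obtain an isomorphism of graded spaces
\[
J/[J,J]\cong J'/[J',J'].
\]
The part of weight at most $0$ on the left is $J_0/[J_0,J_0]$, which has dimension $n$ by Lenzing's theorem. On the right, this part maps onto $J'/\rad J'=k^n$. That map is therefore injective, which is the claim.

\medskip\noindent\emph{Step 2: a minimal relation from $i$ to $j$ has weight $1-w(b)$ for some arrow $b\colon j\to i$.}

Choose a set $\mathcal R$ of homogeneous relations, each with a fixed source and target, lifting a basis of $I/(IR+RI)$. The relations from $i$ to $j$ of weight $l$ are counted by $\Ext^2_{J'}(S_i,S_j)_l$. The category of $J'$-modules is the heart of the standard t-structure for $\Gamma'$. So $\Ext^1_{J'}=\Ext^1_{\Gamma'}$, and $\Ext^2_{J'}$ embeds in $\Ext^2_{\Gamma'}$. The claim now follows from \eqref{eq:dual}, since $t=1$ for $\Gamma'$ as well.

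Note that $I=(\mathcal R)+R^N$ for all large $N$. Let $Q'$ be a full subquiver of $Q$, and let $R'$ be its arrow ideal. If all elements of $\mathcal R$ map to zero in $kQ'$, then $kQ'/R'^N$ is a quotient of $J'$ for all large $N$. As $J'$ is finite-dimensional, we get:
\begin{itemize}
\item[$(*)$] if $\mathcal R$ maps to zero in $kQ'$, then $Q'$ has no oriented cycles.
\end{itemize}

\medskip\noindent\emph{Step 3: there are no loops.}

Let $Q'$ be the full subquiver on one vertex $i$. The algebra $kQ'/R'^2$ is a commutative quotient of $J'$ in which every loop at $i$ is non-zero. By Step 1, these loops have weight at least $1$. So all paths of positive length in $Q'$ have positive weight. By Step 2, the relations in $\mathcal R$ from $i$ to $i$ have weight at most $0$. They therefore map to zero in $kQ'$, and $(*)$ shows that there is no loop at $i$.

Applying Step 2 again, we see that no element of $\mathcal R$ starts and ends at the same vertex.

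\medskip\noindent\emph{Step 4: there are no 2-cycles.}

Let $Q'$ be the full subquiver on two vertices $i$ and $j$, and suppose that it has arrows in both directions. The image in $kQ'$ of an element of $\mathcal R$ is a combination of paths of odd length at least $3$. Hence $kQ'/R'^3$ is a quotient of $J'$. In this quotient no 2-cycle is a sum of commutators. By Step 1,
\[
w(a)+w(b)\geq1\qquad\text{for all arrows } a\colon i\to j \text{ and } b\colon j\to i .
\]
Consider a relation from $i$ to $j$, of weight $1-w(b)$. A path of length at least $3$ from $i$ to $j$ in $Q'$ consists of an arrow $a$ followed by one or more 2-cycles. Its weight is at least $w(a)+1\geq2-w(b)$. So no such path occurs in the relation, which therefore maps to zero in $kQ'$. The same holds for the relations from $j$ to $i$. This contradicts $(*)$.
\end{proof}

\begin{corollary}\label{cor:QP}
Let $(Q,S)$ be a reduced Jacobi-finite QP with a cut $d$ whose cut algebra has finite global dimension. Then $(Q,S)$ is non-degenerate.
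\end{corollary}

\begin{proof}
We may assume that $Q$ is connected. In the completed Ginzburg algebra, give weight $d(a)$ to an arrow $a$, weight $1-d(a)$ to its dual, and weight $1$ to the loops of cohomological degree $-2$. As a complex, this algebra is the product of its weight components. Its cohomology is finite-dimensional in each degree, so the direct sum $\Gamma$ of the components is a quasi-isomorphic subalgebra. It has $t=1$ and satisfies the hypotheses of Theorem \ref{thm:cycles}. In particular $Q$ has neither loops nor 2-cycles.

Mutation of a QP without loops or 2-cycles induces a derived Morita equivalence of completed Ginzburg algebras \cite[Theorem 3.2]{KY}. By induction and (C1), each iterated mutation of $(Q,S)$ is defined, and its Jacobian algebra is the endomorphism algebra of a cluster-tilting object of $\CC(\Gamma)$. The mutated QP is reduced, so its quiver is the quiver of that algebra. By Theorem \ref{thm:cycles}, it has neither loops nor 2-cycles.
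\end{proof}

\begin{corollary}\label{cor:gldim2}
Let $\Lambda$ be $\tau_2$-finite of global dimension at most 2. Then $(Q_\Lambda,S_\Lambda)$ is non-degenerate, and no cluster-tilting object of $\CC_2(\Lambda)$ has loops or 2-cycles in its quiver.
\end{corollary}

\begin{proof}
The added arrows form a cut with cut algebra $\Lambda$, and $\CC_2(\Lambda)$ is the cluster category of $(Q_\Lambda,S_\Lambda)$ \cite[Section 6]{K2}. Apply Corollary \ref{cor:QP}, and Theorem \ref{thm:cycles} to the algebra $\Gamma$ of its proof.
\end{proof}

\begin{example}
The hypothesis on the cut algebra cannot be dropped. Take arrows $a,c\colon1\to2$ and $b\colon2\to1$, with $S=cbab$. Then $bab=bcb=0$ in the Jacobian algebra, which is therefore finite-dimensional. The arrow $c$ alone forms a cut, yet the quiver has 2-cycles.
\end{example}

\section{The universal grading}\label{sec:universal}

We now show that all gradings in the Morita class of an admissible algebra come from a single one. A \emph{refinement} of an $L$-graded algebra $\Gamma$ is a triple $(L',p',\Gamma')$, where $L'$ is a lattice, $p'\colon L'\to L$ is a homomorphism, and $\Gamma'$ is an $L'$-graded algebra with $p'_*\Gamma'\simeq\Gamma$.

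\begin{proposition}\label{prop:refine}
Let $\Gamma$ be admissible and graded by a lattice $L$, possibly zero. It has a refinement $(\widehat L,p,\widehat\Gamma)$ with the following property. For every refinement $(L',p',\Gamma')$ there is $\varphi\colon\widehat L\to L'$ with $p'\varphi=p$ and $\varphi_*\widehat\Gamma\simeq\Gamma'$.
\end{proposition}

\begin{proof}
We use minimal $A_\infty$-models \cite{LH}. Two dg algebras are quasi-isomorphic if and only if their minimal models are $A_\infty$-isomorphic. Every cohomologically unital $A_\infty$-algebra is quasi-isomorphic to a dg algebra. Both statements also hold in the presence of weights.

Let $V=(H^*\Gamma)[1]$, and let $B=\bigoplus_{q\geq1}V^{\otimes q}$ be the bar construction of a graded minimal model. The space $V$ lies in negative degrees and is finite-dimensional in each degree. So the part $B_N$ of $B$ in degrees at least $-N$ is a finite-dimensional dg subcoalgebra.

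Any grading of the dg coalgebra $B$ comes from a graded $A_\infty$-structure. Indeed, a homogeneous projection of $B$ onto its primitive part $V$ induces a homogeneous coalgebra isomorphism from $B$ to the tensor coalgebra on the graded space $V$. Homogeneous isomorphisms of dg coalgebras then correspond to graded $A_\infty$-isomorphisms.

The weight-preserving automorphisms of $B_N$ form a linear algebraic group. Let $G_N$ be the intersection of the images in it of the corresponding groups for all larger $N$. Descending chains of closed subgroups stabilize, so the maps $G_{N+1}\to G_N$ are surjective. Their inverse limit $G$ is the group of weight-preserving automorphisms of $B$.

Choose maximal tori $T_N\subseteq G_N$ inductively, so that $T_{N+1}$ maps onto $T_N$. The union $\widehat L$ of their character groups is torsion-free and grades $B$. We obtain an $\widehat L$-graded algebra $\widehat\Gamma$. Each $T_N$ acts faithfully on $B_N$, so $\widehat L$ is generated by the weights of $H^*\widehat\Gamma$. By Lemma \ref{lem:reduced}(1), it is a lattice. The torus defining the $L$-grading has central image in $G_N$, so this image lies in $T_N$. This gives $p\colon\widehat L\to L$, and $(\widehat L,p,\widehat\Gamma)$ is a refinement.

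Now let $(L',p',\Gamma')$ be any refinement. Transport its grading to $B$ along an $L$-graded $A_\infty$-isomorphism. The torus with character group $L'$ then maps compatibly to the groups $G_N$. Let $U_N$ be its image in $G_N$. We construct compatible elements $g_N\in G_N$ with $g_NU_Ng_N^{-1}\subseteq T_N$.

The first one exists because maximal tori are conjugate. Given $g_N$, choose a lift $g\in G_{N+1}$, and let $K$ be the kernel of $G_{N+1}\to G_N$. Then $gU_{N+1}g^{-1}$ lies in the group $T_{N+1}K$, of which $T_{N+1}$ is a maximal torus. So it is conjugated into $T_{N+1}$ by an element of $T_{N+1}K$, and hence by an element $\kappa\in K$. Put $g_{N+1}=\kappa g$.

The $g_N$ define an element of $G$. After conjugation by it, the $L'$-grading of $B$ is the image of the $\widehat L$-grading under a homomorphism $\varphi\colon\widehat L\to L'$. Since $G$ preserves the $L$-grading, $p'\varphi=p$.
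\end{proof}

\begin{corollary}\label{cor:universal}
In the Morita class of an admissible algebra there is a reduced admissible algebra $\Gamma_u$, graded by a lattice $M$, with the following property. Every admissible algebra $\Gamma'$ in this class that is graded by a lattice $L$ is equivalent to $\varphi_*\Gamma_u$ for some $\varphi\colon M\to L$.
\end{corollary}

\begin{proof}
Fix an ungraded admissible $\Gamma$ in the class, and let $\widehat\Gamma$ be given by Proposition \ref{prop:refine}. By Lemma \ref{lem:reduced}(2), $\widehat\Gamma\sim\iota_*\Gamma_u$ for a reduced algebra $\Gamma_u$ graded by a sublattice $M$.

Given $\Gamma'$, apply Lemma \ref{lem:lift}(2) to the map $L\to0$. This shows that $\Gamma'$ is equivalent to a refinement of $\Gamma$, hence to $\psi_*\widehat\Gamma$ for some $\psi$. Take $\varphi=\psi\iota$.
\end{proof}

\begin{definition}\label{def:data}
For $\Gamma_u$ as above, let $t\in M$ be its Calabi--Yau weight. Put
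\[
\Delta=\Delta(\Gamma_u),\qquad W=\{w\in\mathrm{GL}(M)\mid w_*\Gamma_u\sim\Gamma_u\}.
\]
\end{definition}

By Lemmas \ref{lem:t} and \ref{lem:Delta}, the group $W$ fixes $t$ and $\Delta$.

\section{Derived invariants for algebras of global dimension 2}\label{sec:derived}

From now on, an \emph{algebra} $\Lambda$ is $\tau_2$-finite and of global dimension at most 2.

\subsection{Calabi--Yau completions}

Let $\Theta$ be a cofibrant bimodule resolution of $\operatorname{RHom}_\Lambda(D\Lambda,\Lambda)[2]$. It is invertible for the derived tensor product. The \emph{Calabi--Yau completion} of $\Lambda$ is the tensor algebra
\[
\Pi(\Lambda)=\bigoplus_{j\geq0}\Theta^{\otimes j},
\]
with $\Theta^{\otimes j}$ in weight $j$. It is admissible, and $\CC(\Pi(\Lambda))=\CC_2(\Lambda)$. Thus two algebras have the same cluster type exactly when their completions are Morita equivalent as ungraded dg algebras.

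The following fact is well known; we include a proof.

\begin{lemma}\label{lem:recover}
We have $\Db(\Lambda)\cong\Db(\Lambda')$ if and only if $\Pi(\Lambda)\sim\Pi(\Lambda')$ as $\ZZ$-graded algebras.
\end{lemma}

\begin{proof}
Derived equivalent algebras are related by a two-sided tilting complex \cite{Ri}. Such a complex intertwines the bimodules $\Theta$, and gives a graded equivalence of the completions \cite[Section 4]{K2}.

For the converse, put $\Pi=\Pi(\Lambda)$. Let $\mathcal Q$ be the quotient of the graded perfect derived category of $\Pi$ by the modules with finite-dimensional total cohomology. It suffices to show that $Y\mapsto Y\otimes_\Lambda\Pi$ is an equivalence $\Db(\Lambda)\to\mathcal Q$. All tensor products here are derived.

Let $X$ be graded and perfect. The inclusion $X_{\geq j}\to X$ is invertible in $\mathcal Q$. For $j\gg0$ we have $X_{\geq j}\cong X_j\otimes_\Lambda\Pi\sh j$, because this holds for the shifts of $\Pi$. So $X$ is isomorphic in $\mathcal Q$ to the image of $X_j\otimes\Theta^{\otimes-j}$, and the functor is dense.

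If $Z$ has finite-dimensional cohomology, there are no graded morphisms $X_{\geq j}\to Z$ for $j\gg0$. So morphisms out of $X$ in $\mathcal Q$ are computed by the truncations $X_{\geq j}$. This gives
\[
\Hom_{\mathcal Q}(Y\otimes\Pi,Y'\otimes\Pi)=\varinjlim_j\Hom_{\Db(\Lambda)}(Y\otimes\Theta^{\otimes j},Y'\otimes\Theta^{\otimes j})=\Hom_{\Db(\Lambda)}(Y,Y').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cartan}
If $\Lambda$ is graded by a lattice, its graded Cartan matrix has determinant $1$.
\end{lemma}

\begin{proof}
This is Zacharia's induction \cite{Za}. An indecomposable injective of maximal Loewy length is not a quotient of $I/\operatorname{soc}I$ for any injective $I$. So it does not occur in degree $2$ of a minimal injective resolution, and its socle $S_i$ has projective dimension at most $1$.

Thus $\rad(e_i\Lambda)$ is projective, and by dimension it has no summand $e_i\Lambda$. Subtracting the corresponding rows turns row $i$ of the graded Cartan matrix into the $i$-th unit vector. So the determinant equals that for $e\Lambda e$, where $e=1-e_i$. The functor $X\mapsto Xe$ preserves projectives, since $e_i\Lambda e=\rad(e_i\Lambda)e$. Hence $e\Lambda e$ has global dimension at most 2. We conclude by induction on the number of simples, among all algebras of global dimension at most 2.
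\end{proof}

\begin{proposition}\label{prop:shape}
Let $(L,\lambda,\Gamma)$ be a refinement of the $\ZZ$-graded algebra $\Pi(\Lambda)$, and let $t\in L$ be its Calabi--Yau weight. Then $\lambda(t)=1$, and $\Lambda$ inherits a grading by $H=\ker\lambda$. Moreover:
\begin{enumerate}
\item $\Delta(\Gamma)=\det(C^*-x^tC)$, where $C$ is the $H$-graded Cartan matrix of $\Lambda$;
\item $\Gamma$ is reduced if and only if this grading of $\Lambda$ is reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace $\Gamma$ by its subalgebra of weights $l$ with $\lambda(l)\geq0$. The part with $\lambda(l)=0$ has cohomology $\Lambda$, which is thereby $H$-graded. The bar resolution shows that
\[
\Ext^*_\Gamma(S_i,S_j)_l=\Ext^*_\Lambda(S_i,S_j)_l\qquad\text{for }l\in H.
\]
Since $\Pi=\Pi(\Lambda)$ is a tensor algebra, there is a triangle
\[
S_i\otimes\Theta\otimes\Pi\sh1\to S_i\otimes\Pi\to S_i\to
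\]
of graded modules, with derived tensor products over $\Lambda$. It shows that every weight $l$ of $\Ext^*_\Gamma(S_i,S_j)$ has $\lambda(l)\in\{0,1\}$. As $\Ext^3_\Lambda=0$, we get $\lambda(t)=1$.

The part of the Euler matrix $E$ with $\lambda(l)=0$ is the graded Euler matrix $C^{-1}$ of $\Lambda$. By \eqref{eq:dual}, the part with $\lambda(l)=1$ is $-x^t(C^*)^{-1}$. Hence
\[
E=C^{-1}(C^*-x^tC)(C^*)^{-1},
\]
and (1) follows from Lemma \ref{lem:cartan}.

For (2), note that $L=H\oplus\ZZ t$ and that $\Ext^3$ joins $S_i\sh l$ to $S_i\sh{l+t}$. Modulo $t$, the other edges of the graph of $\Gamma$ come from the arrows and the minimal relations of $\Lambda$. The two ends of a relation are already joined by a path of arrows. So the graph is connected if and only if the covering of the quiver of $\Lambda$ defined by the grading is connected. This means that the weights of the closed walks generate $H$.
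\end{proof}

\subsection{Main result}

Fix a cluster type, and let $\Gamma_u,M,t,\Delta,W$ be as in Definition \ref{def:data}. A \emph{class} of an algebra $\Lambda$ of this type is a homomorphism $\lambda\colon M\to\ZZ$ with $\lambda_*\Gamma_u\sim\Pi(\Lambda)$.

A class exists by Corollary \ref{cor:universal}. By Lemma \ref{lem:t} and Proposition \ref{prop:shape}, it satisfies $\lambda(t)=1$, so it is surjective.

\begin{theorem}\label{thm:main}
Let $\Lambda$ and $\Lambda'$ be algebras of this cluster type, with classes $\lambda$ and $\lambda'$. Let $n$ be their number of simple modules.
\begin{enumerate}
\item There is a triangle equivalence $\Db(\Lambda)\cong\Db(\Lambda')$ if and only if $\lambda'=\lambda\circ w$ for some $w\in W$.
\item The image of $\Delta$ under $\lambda$ is the Coxeter polynomial of $\Lambda$ evaluated at $-x$.
\item We have $\Delta=1+(-1)^nx^{nt}+\sum_m c_mx^m$, where every $m$ in the sum satisfies $0<\lambda(m)<n$.
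\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\lambda'=\lambda w$, then $\lambda'_*\Gamma_u\sim\lambda_*\Gamma_u$, and Lemma \ref{lem:recover} gives a derived equivalence.

Conversely, suppose that $\Lambda$ and $\Lambda'$ are derived equivalent, so that $\lambda_*\Gamma_u\sim\lambda'_*\Gamma_u$. By Lemma \ref{lem:lift}(2) there is $\Gamma_1\sim\Gamma_u$ with $\lambda_*\Gamma_1\simeq\lambda'_*\Gamma_u$. Thus $(M,\lambda,\Gamma_1)$ and $(M,\lambda',\Gamma_u)$ are refinements of the same $\ZZ$-graded algebra. Proposition \ref{prop:refine} gives an $\widehat L$-graded algebra $\widehat\Gamma$ and maps $\alpha,\beta\colon\widehat L\to M$ with
\[
\alpha_*\widehat\Gamma\sim\Gamma_u,\qquad\beta_*\widehat\Gamma\sim\Gamma_u,\qquad\lambda\alpha=\lambda'\beta.
\]
By Lemma \ref{lem:reduced}(2), we may pass to a sublattice and assume that $\widehat\Gamma$ is reduced.

By Lemma \ref{lem:reduced}(3), the maps $\alpha$ and $\beta$ are surjective. So is the map $M\to\widehat L$ provided by Corollary \ref{cor:universal}. Hence $M$ and $\widehat L$ have the same rank, and $\alpha$ and $\beta$ are isomorphisms. Then $w=\alpha\beta^{-1}$ lies in $W$, and $\lambda w=\lambda'$.

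(2) and (3). By Lemma \ref{lem:lift}(2), $\Gamma_u$ is equivalent to an algebra $\Gamma$ with $\lambda_*\Gamma\simeq\Pi(\Lambda)$. Lemma \ref{lem:Delta} and Proposition \ref{prop:shape} give
\[
\Delta=\det(C^*-x^tC),
\]
where $C$ has entries in $\ZZ[\ker\lambda]$. This is a polynomial of degree $n$ in $x^t$. By Lemma \ref{lem:cartan}, its constant coefficient is $1$ and its leading coefficient is $(-1)^n$. This proves (3).

Applying $\lambda$ turns $C$ into the ordinary Cartan matrix $C_\Lambda$, and turns $\Delta$ into $\det(C_\Lambda^T-xC_\Lambda)$. The Coxeter polynomial is $\det(C_\Lambda^T+xC_\Lambda)$, so (2) follows.
\end{proof}

Taking $\Lambda=\Lambda'$ in (1) shows that the class of an algebra is well defined up to $W$.

\section{Counting derived equivalence classes}\label{sec:count}

We first express $M$ and $\Delta$ in terms of one algebra, and then bound the number of classes.

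\begin{lemma}\label{lem:compute}
Let $\Lambda$ carry a reduced grading by a lattice $H$ of maximal rank $r$. Then $M$ can be identified with $H\oplus\ZZ t$ so that $\Delta$ is given by \eqref{eq:Delta}.
\end{lemma}

\begin{proof}
As in the proof of Theorem \ref{thm:main}, $\Gamma_u$ is equivalent to a refinement of $\Pi(\Lambda)$. By Proposition \ref{prop:shape}(2), $\Lambda$ has a reduced grading of rank $\operatorname{rk}M-1$.

Conversely, any reduced $H$-grading of $\Lambda$ induces a reduced $(H\oplus\ZZ)$-grading of $\Pi(\Lambda)$. The map $M\to H\oplus\ZZ$ of Corollary \ref{cor:universal} is then surjective. Hence $\operatorname{rk}M=r+1$, and the map is bijective when $H$ has rank $r$. Now apply Lemma \ref{lem:Delta} and Proposition \ref{prop:shape}(1).
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\Lambda$ be an algebra with $n\geq2$ simple modules, and let $r$ be as above.
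\begin{enumerate}
\item The algebras in the cluster type of $\Lambda$ have at most $(n-1)^r$ different Coxeter polynomials.
\item If the exponents of $\Delta$ span $M\otimes\mathbb Q$, these algebras form at most $(n-1)^r$ derived equivalence classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U\subseteq M\otimes\mathbb Q$ be the span of the exponents of $\Delta$. It contains $t$. Choose exponents $m_1,\dots,m_s$ such that $t,m_1,\dots,m_s$ is a basis of $U$. Then $s\leq r$.

The class $\lambda$ of any algebra of this type satisfies $\lambda(t)=1$ and $\lambda(m_i)\in\{1,\dots,n-1\}$, by Theorem \ref{thm:main}(3). So there are at most $(n-1)^s$ possible restrictions of $\lambda$ to $U$. This restriction determines the Coxeter polynomial, by Theorem \ref{thm:main}(2). If $U=M\otimes\mathbb Q$, it determines $\lambda$, and hence the derived equivalence class.
\end{proof}

\begin{example}
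For an acyclic quiver of type $\widetilde A_{p,q}$ we have $r=1$. For a suitable generator $h$ of $H$,
\[
\Delta=\bigl(1-(-1)^px^{pt+h}\bigr)\bigl(1-(-1)^qx^{qt-h}\bigr).
\]
So every class satisfies $-p<\lambda(h)<q$. This recovers the finiteness of the number of derived equivalence classes in this type, found in \cite{AO2}.
\end{example}

We finish with a family that includes all acyclic quivers, by taking $D=A_1$.

\begin{corollary}\label{cor:tensor}
Let $Q$ be a connected acyclic quiver whose underlying graph has first Betti number $b$, and let $D$ be a Dynkin quiver. Put $n=|Q_0|\,|D_0|$ and assume $n\geq2$. Then the cluster type of $\Lambda=kQ\otimes kD$ contains at most $(n-1)^b$ derived equivalence classes.
\end{corollary}

\begin{proof}
The algebra $\Lambda$ has global dimension at most 2. It is $\tau_2$-finite because $H^0(\Theta^{\otimes j})=\tau^{-j}kQ\otimes\tau^{-j}kD$ vanishes for large $j$.

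\medskip\noindent\emph{The rank is $b$.}
Consider a reduced grading of $\Lambda$. After an inner automorphism, the standard idempotents have weight $0$. Let $V_{ij}^v$ be the graded space of arrows from $(i,v)$ to $(j,v)$ in $\rad\Lambda/\rad^2\Lambda$. Since $D$ is a tree, we can shift the projectives so that all arrows $e_i\otimes\beta$, for $\beta\colon v\to v'$ in $D$, have weight $0$.

Multiplication by these arrows identifies both $V^v_{ij}$ and $V_{ij}^{v'}$ with the part of $\rad^2\Lambda/\rad^3\Lambda$ from $(i,v)$ to $(j,v')$. So the weights of $V^v_{ij}$ do not depend on $v$. Shifting again, we make the weights along a spanning tree of $Q$ zero. At most $b$ weights remain, so $r\leq b$. The natural grading by $H=H_1(Q,\ZZ)$ is reduced, so $r=b$.

\medskip\noindent\emph{The exponents span.}
Suppose that they do not. Then $b>0$, and some non-zero $\xi\colon H\to\ZZ$, extended by $\xi(t)=0$, vanishes on all of them. In other words, $\Delta$ is invariant under the one-parameter subgroup of $\Hom(H,\mathbb C^*)$ defined by $\xi$.

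The graded Cartan matrix of $\Lambda$ is $C_Q\otimes C_D$. So the roots of $\Delta$, viewed as a polynomial in $z=x^t$, are the products of the roots of $\Delta_Q=\det(C_Q^*-zC_Q)$ with the constant non-zero roots of $\det(C_D^T-zC_D)$. Along an orbit of the one-parameter subgroup, the roots of $\Delta_Q$ therefore take only finitely many values. Hence $\Delta_Q$ is invariant too, and $\xi$ vanishes on its exponents.

Since $Q$ is not Dynkin, the graded dimension vectors of the modules $\tau^{-j}kQ$ are obtained by iterating the graded Coxeter transformation. So the graded Hilbert series of the classical preprojective algebra of $Q$ is the matrix
\[
\bigl(C_Q^{-1}+z(C_Q^*)^{-1}\bigr)^{-1}.
\]
By Cramer's rule, each entry is a Laurent polynomial divided by $\Delta_Q(-z)$. Hence $\xi$ is bounded on the weights of the preprojective algebra.

Now choose an embedded unoriented cycle $c$ of $Q$ with $\xi(c)\neq0$. The preprojective algebra of $Q$ maps onto that of the subquiver $c$, which is of type $\widetilde A$. In the latter, all powers of the path around $c$ are non-zero. The values of $\xi$ on their weights are unbounded, a contradiction.

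The corollary now follows from Theorem \ref{thm:finite}(2).
\end{proof}

\end{document}
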